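# The capacity of universal secure network coding at every packet length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends $n$ packets of length $m$ over $\mathbb F_q$ through an unknown linear network with $t$ errors, $\rho$ erasures and $\mu$ wiretapped links. Silva and Kschischang showed that rate $n-2t-\rho-\mu$ is achievable with perfect secrecy and zero error when $m\ge n$, and that this packet length is necessary. We determine the capacity for all $m$ and $q$, over all schemes, linear or not. It is
$$\max(n,m)\,\bigl(\min(n,m)-2t-\rho-\mu\bigr)^+\quad\text{symbols.}$$
We then show that the barrier $m\ge n$ disappears when a small leakage is allowed, even with zero error. For $\mu\le n/2$, an explicit nonlinear scheme reaches the full rate at $m=n-\mu$, and this length is optimal whenever $2t+\rho>0$. We also determine the large-field capacity at every packet length when a small error probability is allowed.

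## 1. Model and results

Write $\mathbb F=\mathbb F_q$ and $x^+=\max(x,0)$. Fix integers $n,m\ge1$, $t\ge0$ and $0\le\mu,\rho\le n$. A *scheme* consists of a finite message set, a random matrix $X_s\in\mathbb F^{n\times m}$ for each message $s$, and a decoder.

- The scheme has *leakage at most $\delta$* if, for every $B\in\mathbb F^{\mu\times n}$ and all $s,s'$, the laws of $BX_s$ and $BX_{s'}$ are within total variation distance $\delta$.
- It has *error at most $\varepsilon$* if the decoder recovers $s$ from $(A,AX_s+Z)$ with probability at least $1-\varepsilon$. This must hold for every $s$, every $A\in\mathbb F^{n\times n}$ of rank at least $n-\rho$, and every $Z$ of rank at most $t$.

Let $M(\delta,\varepsilon)$ be the largest possible number of messages. The case $\delta=\varepsilon=0$ is the model of Silva and Kschischang [1]. When $\varepsilon=0$, the jammer who chooses $A$ and $Z$ may know the transmitted matrix. When $\varepsilon>0$, it may know the scheme and the message, but not the encoder's coins.

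Throughout,
$$d=2t+\rho,\qquad a=(n-\rho-t)^+,\qquad b=(m-t)^+,\qquad \ell=(n+m)^2\ln q,$$
$$\Phi(x,y,z)=\max(x,y)\,(\min(x,y)-z)^+=\min\{x(y-z)^+,\ y(x-z)^+\}.$$

### Previous results

Silva and Kschischang [1, Theorems 11 and 12] proved $\log_qM(0,0)\le m(n-d-\mu)^+$, with equality for $m\ge n$. For $m<n$ they showed only that equality fails, apart from trivial cases.

Kurihara, Matsumoto and Uyematsu [2] argued that $m<n$ matters in practice, and analysed $\mathbb F_{q^m}$-linear schemes. Martínez-Peñas and Matsumoto [3] found the optimal *linear* schemes for *noiseless* networks at every $m$. The recent framework of [4] also concerns linear schemes. To my knowledge, the bound of [1] has remained the best converse for arbitrary schemes.

Three results are known under relaxed requirements.

- With small leakage and $d=0$, rate close to $n-\mu$ is possible even for $m=1$ [5].
- With small error, rate $n-\rho-t-\mu$ is achievable as $m\to\infty$ [6], also over a fixed field [7]. These schemes work even if the jammer sees $BX$ and the receiver does not know $A$.
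- For random additive errors of rank $t$ and no secrecy, the capacity tends to $(n-t)(m-t)$ symbols as $q\to\infty$ [8].

### New results

**Theorem 1 (exact capacity).** For all parameters and all $q$,
$$M(0,0)=q^{\Phi(n,m,d+\mu)}.$$

The new part is the converse for $m<n$. The matching scheme is the transpose of the scheme of [1]. For $m<n$, the largest message entropy is therefore $\bigl(n-\frac nm(d+\mu)\bigr)^+$ packets. If $m\le d+\mu$, not even one bit can be sent, however large $n$ and $q$ are.

**Theorem 2 (shorter packets with zero error).** Let $\mu\le\max(m,n/2)$. There is an explicit zero-error scheme with exactly $q^{\Phi(n-\mu,m,d)}$ messages and polynomial-time encoding and decoding. For each $B$, all but at most a fraction $1/(q-1)$ of the messages give the same law of $BX_s$.

For example, take $n=40$, $\mu=16$, $t=2$ and $\rho=0$. The numbers of message symbols are:

| $m$ | Converse of [1] | Perfect secrecy (Theorem 1) | Theorem 2 |
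|---|---|---|---|
| 24 | $<480$ | 160 | 480 |
| 20 | $<400$ | 0 | 384 |

The next theorem treats worst-case leakage over all pairs of messages. Define $\kappa$ by:

| | $\varepsilon=0$ | $\varepsilon>0$ |
|---|---|---|
| $\delta=0$ | $\Phi(n,m,d+\mu)$ | $\Phi(a,b,\mu)$ |
| $\delta>0$ | $\Phi(n-\mu,m,d)$ | $(a-\mu)^+\,b$ |

Call the parameters *exceptional* if $\delta>0$, $\varepsilon=0$, $d\ge1$ and $m<n/2<\mu$.

**Theorem 3 (all four regimes).** Fix $\delta,\varepsilon\ge0$ with $\delta+\varepsilon<1$.

1. For all parameters, $M(\delta,\varepsilon)\le4q^\kappa/(1-\delta-\varepsilon)$.
2. There are constants $c_*>0$, $q_0$ and $v_0$, depending only on $\delta$ and $\varepsilon$, such that for non-exceptional parameters
$$M(\delta,\varepsilon)\ge c_*\,q^{\kappa}/\ell^2\quad(q\ge q_0),\qquad M(\delta,\varepsilon)\ge c_*\,q^{\kappa-v_0(n+m)}/\ell^2\quad(\text{all }q).$$
In particular, $\lim_{q\to\infty}\log_qM(\delta,\varepsilon)=\kappa$.
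3. For exceptional parameters with $\kappa>0$,
$$\liminf_{q\to\infty}\log_qM(\delta,0)\ge\max\{\kappa-d(d+1),\ (n-\mu-d)(m-d)\}>0.$$

Suppose $1\le d<n-\mu$ and $\mu\le n/2$. Then $\Phi(n-\mu,m,d)=m(n-d-\mu)$ exactly when $m\ge n-\mu$. So for every $0<\delta<1$, **the least packet length giving the full zero-error rate as $q\to\infty$ is $n-\mu$**, compared with $n$ for $\delta=0$.

The last theorem allows the jammer to use the wiretapped packets.

**Theorem 4.** For every $q$ and $0<\varepsilon<1$, there is a scheme with leakage $0$ and at least
$$\bigl\lfloor\varepsilon^3q^{\,ab-\mu\max(n,m)}/(180\ell)\bigr\rfloor$$
messages. Its error is at most $\varepsilon$ even if the jammer picks $A$ and $Z$ after seeing $s$ and $BX_s$, for a matrix $B\in\mathbb F^{\mu\times n}$ of its choice.

When $\Phi(a,b,\mu)>0$, this exponent is within $\mu(\rho+t)$ of the converse in Theorem 3. For fixed $q$ and $m\to\infty$, it gives the rate of [6, 7] with an overhead of $O(\log m)$ symbols, when $A$ is known to the receiver.

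## 2. Preliminaries

Below, $0<\gamma<1$ and $\eta_v=q^{-v}/(q-1)$. We use three standard facts.

**(F1) Rank-metric codes** [9, 10]. A subset of $\mathbb F^{x\times y}$ with pairwise rank distances greater than $z$ has at most $q^{\Phi(x,y,z)}$ elements. The Gabidulin codes attain this bound. They are nested subspaces $\mathcal G_i\subseteq\mathbb F^{x\times y}$, for $0\le i\le\min(x,y)$. The dimension of $\mathcal G_i$ is $i\max(x,y)$, and its nonzero elements have rank greater than $\min(x,y)-i$.

**(F2) Counting.** A uniform matrix has full rank with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. The fraction of $x\times y$ matrices of rank at most $z$ is within a factor $4$ of $q^{-(x-z)^+(y-z)^+}$. For the lower bound, count matrices with an invertible $z\times z$ corner and zero Schur complement. For the upper bound, choose a $z$-dimensional space containing the rows.

**(F3) Concentration.** Let $S$ be a sum of $K$ independent $[0,1]$-valued variables. Then $\Pr[S>\mathbb ES+\gamma K]\le e^{-2\gamma^2K}$. If $\mathbb ES\le\lambda$, then $\Pr[|S-\mathbb ES|>\gamma\lambda]\le2e^{-\gamma^2\lambda/3}$.

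For union bounds, note that $q^{n^2+2nm}\le e^\ell/2$ and $e^\ell\ge16$.

When designing a decoder, we may keep only $n-\rho$ independent rows of $A$ and the corresponding rows of the output. We then say that $A$ is *reduced*. The error matrix still has rank at most $t$.

The following criterion is known; see [1, 2].

**Lemma 5.** An encoder has a zero-error decoder if and only if $\operatorname{rank}(x-x')>d$ whenever $x$ and $x'$ are possible encodings of different messages.

*Proof.* If $Ax+Z=Ax'+Z'$, then $\operatorname{rank}A(x-x')\le2t$, so $\operatorname{rank}(x-x')\le d$.

Conversely, suppose $r=\operatorname{rank}(x-x')\le d$. Choose $A$ whose kernel is a $\min(\rho,r)$-dimensional subspace of the column space of $x-x'$. Then $A(x-x')$ has rank at most $2t$, so it equals $Z'-Z$ for two matrices of rank at most $t$. ∎

## 3. Converses and the exact capacity

The key observation is that perfect secrecy against combinations of *rows* forces perfect secrecy against combinations of *columns*. For linear schemes this is implicit in the dual-distance criteria of [2, 3]. The proof for arbitrary distributions uses characters, as in the theory of designs [9] and of bounded indistinguishability [12].

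**Lemma 6 (transposition).** For random matrices $X,X'\in\mathbb F^{n\times m}$, the following are equivalent.

1. $BX$ and $BX'$ have the same law for every $B\in\mathbb F^{\mu\times n}$.
2. $XC$ and $X'C$ have the same law for every $C\in\mathbb F^{m\times\mu}$.

*Proof.* Let $\chi$ be a nontrivial additive character of $\mathbb F$. The Fourier coefficients of the law of $BX$ are $\mathbb E\chi(\operatorname{tr}(CBX))$, as $C$ ranges over $\mathbb F^{m\times\mu}$. Those of the law of $XC$ are $\mathbb E\chi(\operatorname{tr}(BXC))$, as $B$ ranges over $\mathbb F^{\mu\times n}$. The two traces are equal. Hence each statement says that
$$\mathbb E\chi(\operatorname{tr}(BXC))=\mathbb E\chi(\operatorname{tr}(BX'C))\quad\text{for all }B,C.\qquad∎$$

**Lemma 7** (see also [9]). Let $U$ be uniform in $\mathcal G_i\subseteq\mathbb F^{x\times y}$. If $B$ has at most $i$ rows and $C$ has at most $i$ columns, then $BU$ and $UC$ each have the same law as for a uniform matrix in $\mathbb F^{x\times y}$.

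*Proof.* By symmetry assume $x\le y$. Let $B\in\mathbb F^{i\times x}$ have rank $i$. A matrix killed by $B$ has rank at most $x-i$, so $U\mapsto BU$ is injective on $\mathcal G_i$. Comparing dimensions shows that it is a bijection onto $\mathbb F^{i\times y}$. Every other $B$ factors through one of this kind. Lemma 6 now gives the statement for $C$. ∎

**Lemma 8.** Let $\pi$ be the projection onto either the first $\mu$ rows or the first $\min(\mu,m)$ columns. Its kernel consists of the matrices supported on a block, say of size $x\times y$. Let $x'$ be the number of rows of this block among the first $n-\rho$ rows.

Suppose a scheme has $M$ messages and error at most $\varepsilon$, and the laws of the $\pi(X_s)$ are pairwise within distance $\delta$. Then
$$(1-\delta-\varepsilon)M\le4q^{(x'-t)^+(y-t)^+}.\tag{1}$$
If $\varepsilon=0$, then also
$$(1-\delta)M\le q^{\Phi(x,y,d)}.\tag{2}$$

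*Proof.* Fix a message $s_0$. Couple each $\pi(X_s)$ maximally with $\pi(X_{s_0})$, and then sample $X_s$ given $\pi(X_s)$. This puts all the $X_s$ on one probability space. The random set
$$S^*=\{s:\pi(X_s)=\pi(X_{s_0})\}$$
contains each message with probability at least $1-\delta$.

If $\varepsilon=0$, the matrices $X_s-X_{s_0}$ with $s\in S^*$ lie in $\ker\pi$. By Lemma 5 their pairwise rank distances exceed $d$. So $|S^*|\le q^{\Phi(x,y,d)}$ by (F1), and taking expectations gives (2).

For (1), let $A$ be the diagonal projection onto the first $n-\rho$ rows. Let $V=A(\ker\pi)$, the space of matrices supported on an $x'\times y$ block. Let $\mathcal Z$ be the set of matrices in $V$ of rank at most $t$, and choose $Z\in\mathcal Z$ uniformly and independently. For each $s$, with probability at least $1-\delta-\varepsilon$, we have $s\in S^*$ and $AX_s+Z$ is decoded as $s$.

Now condition on all the $X_s$. For $s\in S^*$, the output $AX_s+Z$ lies in $AX_{s_0}+V$ and takes each value with probability at most $1/|\mathcal Z|$. The decoding regions are disjoint, so the success probabilities over $s\in S^*$ sum to at most $|V|/|\mathcal Z|$. Taking expectations and using (F2) gives (1). ∎

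**Proof of Theorem 1.** Take a scheme with $\delta=\varepsilon=0$. By Lemma 6, inequality (2) applies to both projections. Hence
$$\log_qM\le\min\{\Phi(n-\mu,m,d),\ \Phi(n,(m-\mu)^+,d)\}.$$
If $n\le m$, the first term is $m(n-\mu-d)^+$. If $m\le n$, the second is $n(m-\mu-d)^+$. This proves the converse.

For achievability, assume $\min(n,m)>d+\mu$, since otherwise one message suffices. Take as messages the cosets of $\mathcal G_\mu$ in $\mathcal G_{\min(n,m)-d}\subseteq\mathbb F^{n\times m}$, and send a uniform element of the coset. There are $q^{\Phi(n,m,d+\mu)}$ cosets. Lemma 5 gives zero error, and Lemma 7 gives zero leakage. ∎

**Proof of Theorem 3(1).** For the row projection, (2) has exponent $\Phi(n-\mu,m,d)$ and (1) has exponent $(a-\mu)^+b$. If $\delta=0$, Lemma 6 also allows the column projection in (1), with exponent $a(b-\mu)^+$. The smaller of the last two exponents is $\Phi(a,b,\mu)$. The remaining entry is Theorem 1. ∎

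## 4. A multiplicative mask

Coset schemes hide a codeword by adding a random matrix. We hide it by multiplying it on the right by a random matrix, which is sent along with the product. The construction builds on the lifting of rank-metric codes to subspace codes [11].

Fix an integer $u$ such that
$$0\le u\le\mu,\qquad u\le\max(m,n/2),\qquad\Phi(n-u,m,d)>0.\tag{3}$$
Put $h=\max(u,m)$. Let $\mathcal C\subseteq\mathbb F^{(n-u)\times h}$ be the Gabidulin code of minimum rank $h-m+d+1$. Then
$$|\mathcal C|=q^{\Phi(n-u,h,h-m+d)}=q^{\Phi(n-u,m,d)}.$$
The second equality is clear if $u\le m$. If $m<u\le n/2$, both exponents equal $(n-u)(m-d)$.

Let $\mathcal T$ be the set of $h\times m$ matrices of rank $m$. When $u<m$, we also require their last $m-u$ rows to be $[\,0\ \ I_{m-u}\,]$. An element $T\in\mathcal T$ is determined by its top $u$ rows, which we call $T_0$. By (F2), $|\mathcal T|\ge q^{um}/4$. Define
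$$X(c,T)=\begin{bmatrix}T_0\\ cT\end{bmatrix}\in\mathbb F^{n\times m}\qquad(c\in\mathcal C,\ T\in\mathcal T).$$

Write $c=[\,c_0\ \ c_1\,]$, where $c_0$ has $u$ columns. Given $B\in\mathbb F^{\mu\times n}$ of rank $\mu$, put
$$N_c=B\begin{bmatrix}I_u\\ c_0\end{bmatrix}\in\mathbb F^{\mu\times u}.$$
Call $c$ *good for $B$* if $N_c$ is injective, and *bad* otherwise.

**Lemma 9.**

1. If $c\ne c'$, then $\operatorname{rank}(X(c,T)-X(c',T'))>d$ for all $T,T'\in\mathcal T$.
2. For each $B$ of rank $\mu$, at most a fraction $\eta_{\mu-u}$ of $\mathcal C$ is bad. No word is bad if $u=0$.
3. If $c$ is good for $B$, then $T\mapsto BX(c,T)$ is injective.

*Proof.* (1) Let $y$ lie in the kernel of $X(c,T)-X(c',T')$. The top rows give $T_0y=T_0'y$. The remaining rows of $T$ and $T'$ agree, so $Ty=T'y$. The bottom rows then give $(c-c')Ty=0$. Since $T$ is injective,
$$m-\operatorname{rank}\bigl(X(c,T)-X(c',T')\bigr)\le h-\operatorname{rank}(c-c')<m-d.$$

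(2) The word $c$ is bad exactly when some $(y,z)\in\ker B\subseteq\mathbb F^u\times\mathbb F^{n-u}$ has $y\ne0$ and $c_0y=z$. Since $\mathcal C\neq\{0\}$, Lemma 7 shows that $c_0y$ is uniform in $\mathbb F^{n-u}$ when $y\ne0$ is fixed and $c$ is uniform. There are fewer than $q^{n-\mu}/(q-1)$ lines in $\ker B$. A union bound gives $q^{u-\mu}/(q-1)$.

(3) We have
$$BX(c,T)=N_cT_0+B\begin{bmatrix}0&0\\0&c_1\end{bmatrix},\tag{4}$$
where the last term is absent if $u\ge m$. If $N_c$ is injective, this determines $T_0$ and hence $T$. ∎

**Proof of Theorem 2.** We may assume $\Phi(n-\mu,m,d)>0$. Take $u=\mu$, and encode the message $c\in\mathcal C$ as $X(c,T)$ with $T$ uniform in $\mathcal T$. Lemmas 5 and 9 give zero error.

*Secrecy.* It suffices to treat $B$ of rank $\mu$. For good $c$, the square matrix $N_c$ is invertible. If $\mu\ge m$, then (4) is uniform among the $\mu\times m$ matrices of rank $m$. If $\mu<m$, it is uniform among those whose left $\mu\times\mu$ block is invertible. Neither law depends on $c$. By Lemma 9, the fraction of bad $c$ is at most $1/(q-1)$.

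*Efficient decoding.* The subspace distance between $U$ and $V$ is $\dim U+\dim V-2\dim(U\cap V)$. The decoder of [11] recovers a Gabidulin codeword $c$ in polynomial time from any subspace whose distance from the graph $\{(z,cz)\}$ is less than the minimum rank of the code. It applies to either orientation of the code, because taking orthogonal complements preserves subspace distance.

Let $A$ be reduced and $Y=AX+Z$. The receiver computes
$$R=\{(y,x)\in\mathbb F^m\times\mathbb F^n:Ax=Yy\}.$$
This space has dimension $m+\rho$ and contains $(y,Xy)$ for every $y\in\ker Z$. Apply the coordinate projection
$$\theta(y,x)=(x_1,\dots,x_u,\ y_{u+1},\dots,y_m,\ x_{u+1},\dots,x_n),$$
whose middle block is empty if $u\ge m$. It sends $(y,Xy)$ to $(Ty,cTy)$. So $\theta(R)$ has dimension at most $m+\rho$ and meets the graph of $c$ in dimension at least $m-t$. Their distance is at most
$$h+(m+\rho)-2(m-t)=h-m+d,$$
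and the decoder of [11] returns $c$. ∎

## 5. Worst-case leakage with zero error

We use random binning, the classical wiretap technique [13], to pass from most messages to all messages.

**Lemma 10.** Let $X\in\mathbb F^{n\times m}$ be random, and let $\tau=\tau(X)$ be a label. Suppose that:

- possible values of $X$ with different labels are at rank distance greater than $d$;
- $\Pr[\tau=\sigma]\le1/\Lambda$ for every label $\sigma$;
- for each $B$ of rank $\mu$, the labels split into good and bad ones, with $\Pr[\tau\text{ is bad}]\le\eta$ and
$$\Pr[\tau=\sigma,\ BX=w]\le q^{-\mu m}/\Lambda\quad\text{for all good }\sigma\text{ and all }w.$$

Then $M(\eta+3\gamma,0)\ge\lfloor\gamma^2\Lambda/(6\ell)\rfloor$.

*Proof.* Let $M=\lfloor\gamma^2\Lambda/(6\ell)\rfloor$, and assume $M\ge1$. Note that $M\le\Lambda\le q^{nm}$. Give each label $\sigma$ an independent uniform bin $f(\sigma)\in\{1,\dots,M\}$.

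Consider weights $0\le p_\sigma\le p/\Lambda$ with $\sum_\sigma p_\sigma\le p$. By (F3), each bin $s$ satisfies
$$\Bigl|M\sum_{f(\sigma)=s}p_\sigma-\sum_\sigma p_\sigma\Bigr|\le\gamma p\tag{5}$$
except with probability $2e^{-\gamma^2\Lambda/(3M)}\le2e^{-2\ell}$. Apply this to two kinds of weights:

- $p_\sigma=\Pr[\tau=\sigma]$, with $p=1$;
- for each $B$ of rank $\mu$ and each $w$, $p_\sigma=\Pr[\tau=\sigma,BX=w]$ for good $\sigma$ and $p_\sigma=0$ for bad $\sigma$, with $p=\Pr[BX=w]+q^{-\mu m}$.

There are at most $2q^{n^2+2nm}\le e^\ell$ instances of (5), so some $f$ satisfies all of them. In particular, every bin has positive probability.

Let $X_s$ have the law of $X$ given $f(\tau)=s$. This scheme has zero error by Lemma 5. By (5),
$$\Pr[BX_s=w]\ge\frac{\Pr[\tau\text{ good},\ BX=w]-\gamma\bigl(\Pr[BX=w]+q^{-\mu m}\bigr)}{1+\gamma}.$$
The right side does not depend on $s$. Its sum over $w$ is at least $(1-\eta-2\gamma)/(1+\gamma)\ge1-\eta-3\gamma$. Hence any two of these laws are within distance $\eta+3\gamma$. Matrices $B$ of lower rank factor through those of rank $\mu$. ∎

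There are two immediate applications. If $d=0$, take $X$ uniform and $\tau=X$. This gives the standard bound
$$M(3\gamma,0)\ge\bigl\lfloor\gamma^2q^{(n-\mu)m}/(6\ell)\bigr\rfloor\qquad(d=0).\tag{6}$$
For $u$ as in (3), take $X=X(c,T)$ with $c$ and $T$ independent and uniform, and let $\tau=c$. Lemma 9 verifies the hypotheses with $\Lambda=|\mathcal C|\,q^{-(\mu-u)m}/4$. Therefore
$$M(\eta_{\mu-u}+3\gamma,0)\ge\bigl\lfloor\gamma^2q^{\Phi(n-u,m,d)-(\mu-u)m}/(24\ell)\bigr\rfloor.\tag{7}$$
The term $\eta_{\mu-u}$ can be omitted when $u=0$.

**Proof of Theorem 3(3).** Put $k=n-\mu$ and $\gamma=\delta/6$. Since $\kappa>0$, we have $k>d$ and $m>d$. We give two constructions. Each uses an integer $J$ with $J\ge\ell/\gamma^2$ for large $q$.

Choose $H_1,\dots,H_J$ independently and uniformly among the $k\times n$ matrices of rank $k$. Call $j$ bad for a matrix $B$ of rank $\mu$ if the row spaces of $B$ and $H_j$ meet nontrivially. A union bound over the lines in the row space of $B$ shows that this has probability at most $\eta_0$. By (F3), with probability at least $1-q^{n^2}e^{-2\ell}>1/2$,
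$$\text{for every }B,\text{ at most }(\eta_0+\gamma)J\text{ indices are bad.}\tag{8}$$

In both constructions, the label of $x$ determines an index $j$ and the value $H_jx$. We call the label bad if $j$ is bad. A label covers at most $q^{\mu m}$ matrices, and a good label together with $Bx$ determines $x$. So the two bounds involving $\Lambda$ in Lemma 10 hold once every matrix has probability at most $q^{-\mu m}/\Lambda$.

*First construction.* Let $J=q^{d+1}$, and fix matrices $H_j$ satisfying (8). By (F1), there are $(d+1)\times(d+1)$ matrices $D_1,\dots,D_J$ with invertible pairwise differences. There is also a linear code $\mathcal D\subseteq\mathbb F^{k\times m}$ of size $q^\kappa$ and minimum rank $d+1$.

Consider the matrices $x$ whose top left corner is $D_j$. By pigeonhole, there is a set $\Omega_j$ of at least $q^{\kappa+\mu m-(d+1)^2}$ of them for which $H_jx$ lies in a single coset of $\mathcal D$.

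Choose $j$ uniformly and $X$ uniformly in $\Omega_j$, and use the label $(j,H_jX)$. Two matrices with different labels are at distance greater than $d$: use the corner if their indices differ, and $\mathcal D$ otherwise. Lemma 10 applies with $\Lambda=q^{\kappa-d(d+1)}$ and $\eta=\eta_0+\gamma$.

*Second construction.* This is a Gilbert–Varshamov argument. Let $J=\lfloor q^{(k-d)(m-d)}/16\rfloor$. Choose independent uniform matrices $W_1,\dots,W_J\in\mathbb F^{k\times m}$, and put
$$\Omega_j=\{x:\ H_jx=W_j,\ \operatorname{rank}(H_ix-W_i)>d\text{ for all }i\ne j\}.$$
By (F2), the rank conditions remove at most a quarter of the solutions of $H_jx=W_j$ in expectation. By Markov's inequality, $\sum_j|\Omega_j|\ge Jq^{\mu m}/2$ with probability at least $1/2$. Fix an outcome for which this and (8) both hold.

If $x\in\Omega_j$ and $x'\in\Omega_i$ with $i\ne j$, then $\operatorname{rank}H_i(x-x')>d$. Take $X$ uniform on $\bigcup_j\Omega_j$, with label $j$. Lemma 10 applies with $\Lambda=J/2$ and $\eta=2(\eta_0+\gamma)$.

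In both cases the leakage is at most $2\eta_0+5\gamma$, which is at most $\delta$ for large $q$. Since $\log_q\ell\to0$, the two lower bounds follow. ∎

## 6. Small error probability

We reduce the noisy network to a noiseless one of size about $a\times b$. The reduction randomizes the error trapping of [8] by a key. We shrink the set of keys by sampling, following Ahlswede [14], and let the receiver try every key. The next lemma controls false matches, in the spirit of coding for oblivious channels [15].

Put $K=\lceil2\ell/\gamma^2\rceil$, so that $K\le3\ell/\gamma^2$.

**Lemma 11.** Let $V_i$, $i\in I$, be independent uniform elements of a finite abelian group, and let $I_0\subseteq I$ have size $K$. Let $E_{ji}$ be fixed subsets of the group of density at most $\beta$, where $|I|\beta\le\gamma/15$. Call $j\in I_0$ *confused* if $V_j-V_i\in E_{ji}$ for some $i\ne j$. Then more than $\gamma K$ indices are confused with probability at most $e^{-\ell}$.

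*Proof.* Draw an arc from each confused index to one witness $i$. All out-degrees are at most one, so the cycles of this graph are disjoint and have length at least two. Deleting one arc from each cycle leaves a forest with at least half of the arcs.

If more than $\gamma K$ indices are confused, there is thus such a forest with $r=\lceil\gamma K/2\rceil$ arcs. There are at most $\binom Kr|I|^r$ candidate forests. Along the arcs of a fixed forest, the differences $V_j-V_i$ are independent and uniform. So the probability is at most
$$\binom Kr(|I|\beta)^r\le(2e/15)^r\le e^{-r}\le e^{-\ell}.\qquad∎$$

**Proposition 12.** Let $v\ge0$ be an integer with $a'=a-v>\mu$ and $b'=b-v\ge1$. Suppose there is a zero-error scheme on $\mathbb F^{a'\times b'}$ for $t=\rho=0$, with $M_0$ messages and leakage at most $\delta$ under $\mu$ observations. Then
$$M(\delta,\,2\eta_v+2\gamma)\ge\lfloor\gamma^3M_0/(45\ell)\rfloor.$$

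*Proof.* Let $\beta=\gamma^3/(45\ell)$. The supports of the encodings $X'_s$ of the given scheme are disjoint. Keep the $\lfloor\beta M_0\rfloor$ messages with the smallest supports. The union $\mathcal U$ of their supports has density at most $\beta$.

*Encoder.* Sample $K$ independent uniform keys
$$(G_j,H_j,O_j)\in\mathbb F^{n\times a'}\times\mathbb F^{b'\times m}\times\mathbb F^{n\times m}.$$
This list will be fixed and public. The encoder picks $j$ uniformly and sends
$$X_s=O_j+G_jX'_sH_j.$$
For each $j$, the observation $BX_s$ is a function of $(BG_j)X'_s$. So the leakage is at most $\delta$.

*Decoder.* Let $A$ be reduced. Let $\psi_j(W)$ be the matrix $x'$ that minimizes $\operatorname{rank}(W-AG_jx'H_j)$, and leave it undefined if the minimizer is not unique. Given $Y$, the decoder looks for a unique $j$ with $\psi_j(Y-AO_j)\in\mathcal U$ and outputs the corresponding message. The fibres of $\psi_j$ are translates of each other, so $\psi_j^{-1}(\mathcal U)$ has density at most $\beta$.

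*The correct key.* Write a full-rank factorization $Z=Z_1Z_2$. Say that $j$ *traps* $(A,Z)$ if $[\,AG_j\ \ Z_1\,]$ has full column rank and $\begin{bmatrix}H_j\\ Z_2\end{bmatrix}$ has full row rank. In that case
$$\operatorname{rank}(AG_j\Delta H_j+Z)=\operatorname{rank}\Delta+\operatorname{rank}Z\quad\text{for all }\Delta,$$
so $\psi_j(AG_jx'H_j+Z)=x'$ for every $x'$.

The matrix $AG_j$ is uniform. A union bound over the lines of $\mathbb F^{a'}$ shows that the first condition fails with probability at most $q^{a'+t-(n-\rho)}/(q-1)=\eta_v$. The same bound holds for the second. By (F3), except with probability $e^{-4\ell}$, at most $(2\eta_v+\gamma)K$ keys fail to trap a given $(A,Z)$.

*False keys.* Fix $(A,Z,x')$ and condition on all the $G_i$ and $H_i$. When key $j$ is used, a key $i\ne j$ is accepted exactly when
$$AO_j-AO_i\in\psi_i^{-1}(\mathcal U)-AG_jx'H_j-Z.$$
The $AO_i$ are independent and uniform, and $K\beta\le\gamma/15$. By Lemma 11, except with probability $e^{-\ell}$, at most $\gamma K$ keys are confused.

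There are at most $e^\ell/2$ triples $(A,Z,x')$. So some list of keys satisfies both estimates for all triples. For that list, the error is at most $2\eta_v+2\gamma$. ∎

**Proof of Theorem 3(2).** The case $\delta=\varepsilon=0$ is Theorem 1. Otherwise, let $\alpha$ be the smallest positive number among $\delta$ and $\varepsilon$. Put $\gamma=\alpha/6$, and choose an integer $v\geq0$ with $\eta_v\le\alpha/4$. We can take $v=0$ if $q\ge q_0=1+4/\alpha$, and $v=v_0=\lceil\log_2(4/\alpha)\rceil$ for every $q$.

It suffices to prove $M(\delta,\varepsilon)\ge c_*\,q^{\kappa-v(n+m)}/\ell^2$. One message is always possible. So we may assume $\kappa>v(n+m)$, and each floor in our bounds costs at most a factor $2$.

*Case $\varepsilon=0$.* If $d=0$, use (6). Otherwise $\mu\le n/2$ or $m\ge n/2$. Put $u_0=\mu$ if $\mu\le\max(m,n/2)$. In the remaining case $\mu>m\ge n/2$, and we put $u_0=m$. In both cases
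$$\Phi(n-u_0,m,d)-(\mu-u_0)m=\kappa.$$
In the second case this holds because both sides equal $m(n-\mu-d)$.

Apply (7) with $u=(u_0-v)^+$. Since $\Phi$ is nondecreasing in its first argument, the exponent is at least $\kappa-vm$. Either $u=0$ or $\mu-u\ge v$, so the leakage is at most $\eta_v+3\gamma\le\delta$.

*Case $\varepsilon>0$.* Since $v(n+m)<\kappa\le(a-\mu)^+b$, we have $a-v>\mu$ and $b-v\ge1$. Apply Proposition 12, whose error is at most $2\eta_v+2\gamma\le\varepsilon$.

If $\delta=0$, Theorem 1 supplies $M_0=q^{\Phi(a-v,b-v,\mu)}$. If $\delta>0$, inequality (6) supplies $M_0\ge\gamma^2q^{(a-v-\mu)(b-v)}/(12\ell)$. Each exponent is at least $\kappa-v(n+m)$. ∎

**Proof of Theorem 4.** Let $M$ be the stated number of messages. We may assume $M\ge1$, which implies $\mu\le\min(n,m)$. Put $\gamma=\varepsilon$. Sample independent uniform matrices $O_{s,j}\in\mathbb F^{n\times m}$ for $s\le M$ and $j\le K$.

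The encoder sends $X_s=O_{s,j}+U$, where $j$ is uniform and $U$ is uniform in $\mathcal G_\mu$. By Lemma 7, the law of $BX_s$ given $j$ depends on neither $s$ nor $j$. So the leakage is zero. Moreover, for a given $s$, the jammer's choice of $(A,Z)$ is independent of $j$.

For reduced $A$, let
$$E_A=A\mathcal G_\mu+\{Z:\operatorname{rank}Z\le t\}.$$
By (F2), its density is at most $\beta=4q^{\mu\max(n,m)-ab}$. The decoder looks for a unique pair $i=(s',j')$ with $Y-AO_i\in E_A$, and outputs $s'$.

The true pair always qualifies. Another pair $i$ qualifies exactly when $AO_{s,j}-AO_i\in E_A-Z$, a condition that does not involve $U$. Since $MK\beta\le\gamma/15$, Lemma 11 applies for each $(s,A,Z)$. There are fewer than $e^\ell$ such triples. So we can fix the matrices $O_{s,j}$ in such a way that, for every triple, at most $\gamma K$ values of $j$ are confused. The error is then at most $\varepsilon$. ∎

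## 7. What remains open

Theorem 1 settles the model of [1] completely. Two gaps remain in the relaxed models.

- With zero error, small leakage and $m<n/2<\mu$, our large-field bounds can differ by up to $d(d+1)$ symbols.
- With perfect secrecy, small error and a jammer who sees $BX$, the exponents can differ by up to $\mu(\rho+t)$ symbols.

The schemes of Sections 5 and 6 are also not explicit, unlike those of Theorems 1 and 2.
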